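# The sharp Iwaniec–Šverák theorem on metric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Rajala proved that a non-constant sense-preserving $N^{1,2}_{\rm loc}$ map from a metric surface to the plane is open and discrete if its distortion $K$ is locally integrable. We show that integrability is not the true threshold. It suffices that, locally, $\int\min(K,\lambda)=o(\log\log\lambda)$ along some sequence $\lambda\to\infty$. For example, $K/\log\log(e^e+K)\in L^1_{\rm loc}$ suffices. For continuous maps, any Sobolev exponent $p>1$ is allowed. The condition is exact: every distortion profile that violates it admits, up to a constant factor, a planar Lipschitz map that is neither open nor discrete. For $p=1$ the exact condition is $K\in L^1_{\rm loc}$. We also prove Sobolev regularity of the inverse of $N^{1,1}_{\rm loc}$ homeomorphisms of finite distortion.

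## 1. Introduction

A *metric surface* is a metric space $(X,d)$ that is homeomorphic to a planar domain and has locally finite Hausdorff measure $\mathcal H^2$. Integrals over subsets of $X$ are taken with respect to $\mathcal H^2$ unless another measure is shown. A continuous map $f\colon X\to\mathbb R^2$ is *sense-preserving* if $\deg(y,f,\Omega)\ge1$ for every relatively compact domain $\Omega\subset X$ and every $y\in f(\Omega)\setminus f(\partial\Omega)$.

### Previous results

Iwaniec and Šverák [IS] proved that a non-constant planar map $f\in W^{1,2}_{\rm loc}$ with $|Df|^2\le KJ_f$ and $K\in L^1_{\rm loc}$ is open and discrete. Ball's example [Ba] shows that $L^1$ cannot be replaced by $L^q$ with $q<1$. In dimension $n\ge3$, Manfredi and Villamor [MV] proved the analogous theorem for $K\in L^q_{\rm loc}$, $q>n-1$, and Hencl and Rajala [HR] constructed borderline counterexamples to discreteness. See [KOZ] for a recent account.

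On metric surfaces, Meier and Rajala [MR1] introduced the class $\operatorname{FDP}(X,\mathbb R^2)$. It consists of the sense-preserving maps $f\in N^{1,2}_{\rm loc}(X,\mathbb R^2)$ whose minimal weak upper gradient and maximal weak lower gradient satisfy $\rho^u_f=K_f\rho^l_f$ for a finite function $K_f\ge1$. Assuming $K_f\in L^1_{\rm loc}$, they proved:

- if $f$ is non-constant, it is open and discrete [MR1, Theorem 1.2];
- if $f$ is injective, then $f^{-1}\in N^{1,2}_{\rm loc}$ [MR1, Theorem 1.3].

To my knowledge these are the best results on general metric surfaces. In the plane, Hencl and Koskela [HK] proved the second statement for $W^{1,1}_{\rm loc}$ homeomorphisms. The problem of extending the metric theory to $N^{1,1}_{\rm loc}$ maps is raised in [MR1, Remark 5.3].

### Setting

The following definition treats all Sobolev exponents at once.

**Definition.** Let $f\colon X\to\mathbb R^2$ be continuous. Borel functions $\rho\colon X\to[0,\infty)$ and $K\colon X\to[1,\infty)$ form a *distortion pair* for $f$ if $\rho\in L^1_{\rm loc}$ and there is a Borel function $h\colon X\to[0,\infty]$ in $L^1_{\rm loc}$ such that
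$$\int_\gamma\frac{\rho}{K}\,d\ell\ \le\ \ell(f\circ\gamma)\ \le\ \int_\gamma\rho\,d\ell \tag{1.1}$$
for every compact rectifiable curve $\gamma$ with $\int_\gamma h\,d\ell<\infty$.

By Fuglede's characterization of exceptional curve families [HKST, Section 5.2], such an $h$ exists whenever (1.1) holds outside a family of zero $p$-modulus for some $1\le p<\infty$. Changing $\rho$ and $K$ on a null set is harmless, since we may set $h=\infty$ there. There are two basic examples.

- Every $f\in\operatorname{FDP}(X,\mathbb R^2)$ is continuous [MR1, Remark 2.3] and has the distortion pair $(\rho_f^u,K_f)$, with $\rho^u_f\in L^2_{\rm loc}$.
- A continuous planar map $f\in W^{1,1}_{\rm loc}$ with $|Df|^2\le KJ_f$ has the distortion pair $(|Df|,K)$. If $f\in W^{1,2}_{\rm loc}$, continuity and sense-preservation follow from the distortion inequality.

### New results

**Theorem 1.** *Let $X$ be a metric surface. Let $f\colon X\to\mathbb R^2$ be continuous, sense-preserving and non-constant, with a distortion pair $(\rho,K)$. Then $f$ is open and discrete in each of the following cases.*

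*(a) $\rho\in L^p_{\rm loc}$ for some $p>1$, and*
$$\liminf_{\lambda\to\infty}\ \frac1{\log\log\lambda}\int_Q\min(K,\lambda)=0\qquad\text{for every compact }Q\subset X. \tag{LL}$$

*(b) $K\in L^1_{\rm loc}$.*

The main theorem of [MR1] is the case $\rho\in L^2_{\rm loc}$, $K\in L^1_{\rm loc}$, so each part strictly extends it. To my knowledge, (a) is new even for planar $W^{1,2}$ maps. It also applies to maps of finite analytic distortion $C(x)$ in the sense of [MR1], with $C$ in place of $K$, because $K_f\le4\sqrt2\,C$ by [MR2, Theorem 1.1].

Both conditions are exact, already in the plane.

**Theorem 2.** *Let $k\colon(0,1)\to[1,\infty)$ be non-increasing and not integrable. There are $a\in(0,1]$, $C\ge1$ and a continuous, non-constant, sense-preserving $W^{1,1}$ map $f\colon(-a,a)\times(-1,1)\to\mathbb R^2$ that is neither open nor discrete and satisfies*
$$|Df(x,y)|^2\le C\,k(|x|)\,J_f(x,y)\qquad(x\ne0).$$
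*If*
$$\liminf_{\lambda\to\infty}\frac1{\log\log\lambda}\int_0^1\min(k,\lambda)\,dt>0, \tag{1.2}$$
*then $f$ can be chosen Lipschitz and of class $C^1$.*

On the Orlicz scale this gives the following dichotomy.

**Corollary 3.** *Let $1<p\le\infty$. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be continuous, concave and non-decreasing, with $\Phi(0)=0$. The following are equivalent.*

*(i) On every metric surface, every continuous non-constant sense-preserving map to $\mathbb R^2$ that has a distortion pair with $\rho\in L^p_{\rm loc}$ and $\Phi(K)\in L^1_{\rm loc}$ is open and discrete.*

*(ii) $\displaystyle\int_e^\infty\frac{\Phi(u)}{u^2\log u}\,du=\infty$.*

Thus $K/\log\log(e^e+K)\in L^1_{\rm loc}$ implies openness and discreteness. For every $\delta>0$, the condition $K/(\log\log(e^e+K))^{1+\delta}\in L^1_{\rm loc}$ implies neither.

The last result extends [MR1, Theorem 1.3] to $N^{1,1}_{\rm loc}$ maps.

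**Theorem 4.** *Let $f\colon X\to\mathbb R^2$ be continuous and injective, with a distortion pair $(\rho,K)$. Then $f^{-1}\in N^{1,1}_{\rm loc}(f(X),X)$, and $f^{-1}$ has a $1$-weak upper gradient $g$ such that*
$$\int_{f(A)}g\,dy\le\frac4\pi\int_A\rho,\qquad \int_{f(A)}g^2\,dy\le\frac4\pi\int_AK \tag{1.3}$$
*for all Borel sets $A\subset X$. If $K\in L^1_{\rm loc}$, then $f^{-1}\in N^{1,2}_{\rm loc}(f(X),X)$.*

### Method and credit

The proofs in [MR1] use uniformization of metric surfaces, which is adapted to the exponent $2$. We replace it by an intrinsic area inequality along level sets of Lipschitz functions (Proposition 7). We then prove a Caccioppoli inequality for a regularization of $\log\log(1/|f|)$, in which the set of large distortion is treated as an error term.

Superharmonic test functions of this kind come from [MV] and [OZ]. Level sets of distance functions are a standard tool on metric surfaces [Ra], and a separation argument related to Lemma 5 appears in [MR3]. The examples build on those of Ball [Ba] and Hencl–Rajala [HR]. I claim no priority for the failure of discreteness in particular Orlicz classes. The point of Theorem 2 is that it covers every profile and that openness fails as well.

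## 2. Preliminaries

We use the following classical facts, together with the area formula.

**(F1) Coarea inequality** [EH, Theorem 1.1]. If $\phi\colon X\to\mathbb R$ is $L$-Lipschitz and $G\ge0$ is Borel, then
$$\int^*_{\mathbb R}\int_{\phi^{-1}(s)}G\,d\mathcal H^1\,ds\le\frac{4L}\pi\int_XG.$$

**(F2) Continua of finite length** [AO, Theorem 4.4], [RR, Proposition 5.1]. A non-degenerate continuum of finite $\mathcal H^1$-measure is the image of an arclength-parametrized curve that covers $\mathcal H^1$-almost every point at most twice. In particular, it is locally connected.

**(F3) Separation** [Ne, Theorem V.14.3], [Wi, Theorem IV.6.7]. If a compact subset of $S^2$ separates two points, then so does one of its components. A locally connected continuum in $S^2$ that separates two points contains a Jordan curve separating them.

**(F4) Multiplicity** [Fe, 2.2.13, 2.10.10]. Let $\Psi\colon X\to\mathbb R^2$ be continuous. For Borel $A$, the function $N(y,\Psi,A)=\#(A\cap\Psi^{-1}(y))$ is Lebesgue measurable. Hence
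$$m_\Psi(A)=\int_{\mathbb R^2}N(y,\Psi,A)\,dy$$
defines a Borel measure on $X$.

**(F5) Stepanov–Whitney theorem** [Fe, 3.1.4, 3.1.16]. Let $F\colon\mathbb R^2\to\mathbb R^2$ be measurable. The sets where its approximate partial derivatives exist are measurable. If both derivatives exist almost everywhere on a measurable set $P$, then almost all of $P$ is covered by countably many compact subsets, on each of which $F$ agrees with a $C^1$ map of $\mathbb R^2$.

**(F6) Green's formula.** Let $c$ be a closed rectifiable curve in a closed planar disc, and let $\alpha$ be a smooth $1$-form near that disc. Then the winding number of $c$ is integrable and $\int_c\alpha=\int\operatorname{wind}(c,\cdot)\,d\alpha$. This follows from the polygonal case: the winding numbers of inscribed polygons are bounded in $BV$, hence in $L^2$, and converge pointwise off the image of $c$.

### Good curves and level sets

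In the rest of this section and in Section 3, $f$ is any continuous map with a distortion pair $(\rho,K)$. Put
$$\sigma=\rho/K.$$
Enlarging $h$, we assume $h\ge1+\rho$. A *good curve* is a non-constant compact arclength-parametrized curve $\gamma$ with $\int_\gamma h\,d\ell<\infty$. Applying (1.1) to its subcurves shows that $f\circ\gamma$ is absolutely continuous and
$$\sigma\circ\gamma\le|(f\circ\gamma)'|\le\rho\circ\gamma\quad\text{a.e.} \tag{2.1}$$

Fix a dense sequence $(x_i)_{i\ge1}$ in $X$ and put $\psi_i=d(\cdot,x_i)$. Then $d(x,x')=\sup_i|\psi_i(x)-\psi_i(x')|$. Consequently every arclength-parametrized curve satisfies
$$\sup_i|(\psi_i\circ\gamma)'|=1\quad\text{a.e.} \tag{2.2}$$

For a continuous function $\phi\colon X\to\mathbb R$, let $C^\phi$ be the union of all non-degenerate continua on which $\phi$ is constant. Put $C^\phi_s=C^\phi\cap\phi^{-1}(s)$.

The set $C^\phi$ is a countable union of compact sets. Indeed, the union of those continua that lie in a given compact set and have diameter at least $1/n$ is compact, by Blaschke's selection theorem.

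**Lemma 5.** *Let $\phi$ be continuous, and let $T$ be a connected subset of a closed topological disc $D\subset X$. If $a,b\in T$ and $\phi(a)<s<\phi(b)$, then $T$ meets $C^\phi_s$.*

*Proof.* Identify $D$ with a closed hemisphere, and let $\Pi\colon S^2\to D$ be the folding map. The compact set $(\phi\circ\Pi)^{-1}(s)$ separates $a$ from $b$. By (F3), so does one of its components $L$. Then $L$ is not a point, and it meets $T$. Since $\Pi$ is at most two-to-one and fixes $D$, the set $\Pi(L)$ is a non-degenerate continuum in $\phi^{-1}(s)$ that meets $T$. ∎

Let $\phi$ be Lipschitz. Call $s$ *regular for $\phi$* if $\int_{Q\cap\phi^{-1}(s)}h\,d\mathcal H^1<\infty$ for every compact $Q$. By (F1), almost every $s$ is regular.

**Lemma 6.** *If $s$ is regular for $\phi$, there are countably many good curves $\gamma_j$ in $C^\phi_s$ and Borel parameter sets $T_j$ such that each $\gamma_j|_{T_j}$ is injective and the sets $\gamma_j(T_j)$ partition $C_s^\phi$.*

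*Proof.* Take compact sets $Q_n$ whose interiors increase to $X$. Each set $Q_n\cap\phi^{-1}(s)$ has finite length, so it has only countably many non-degenerate components. The union of these components over all $n$ is $C_s^\phi$. Parametrize them by (F2). The resulting curves $\gamma_j$ are good because $s$ is regular. Let $T_j$ be the Borel set of those $\tau$ for which $\gamma_j(\tau)$ lies neither in $\gamma_j([0,\tau))$ nor on any $\gamma_l$ with $l<j$. ∎

For a continuous function $w\colon X\to\mathbb R$, define the Borel measure
$$\mu_{\phi,w}(A)=m_{(\phi,w)}(A\cap C^\phi)=\iint\#\{x\in A\cap C^\phi_s:\ w(x)=t\}\,dt\,ds.$$
Suppose $s$ is regular and $w$ is absolutely continuous along good curves. The one-dimensional area formula gives
$$\int\#\{x\in A\cap C^\phi_s:\ w(x)=t\}\,dt=\sum_j\int_{T_j\cap\gamma_j^{-1}(A)}|(w\circ\gamma_j)'|\,d\tau. \tag{2.3}$$
For Borel $G\ge0$ it also gives
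$$\sum_j\int_{T_j}G\circ\gamma_j\,d\tau=\int_{C^\phi_s}G\,d\mathcal H^1. \tag{2.4}$$

## 3. An intrinsic area inequality

**Proposition 7.** *Let $\phi\colon X\to\mathbb R$ be $1$-Lipschitz, let $e\in\mathbb R^2$ be a unit vector, and put $\mu=\mu_{\phi,\langle f,e\rangle}$. Then, as Borel measures,*
$$\mu\le\frac4\pi\,\rho\,\mathcal H^2\qquad\text{and}\qquad\sigma\mu\le m_f.$$

*Proof.* The first inequality follows from (2.1), (2.3), (2.4) and (F1).

To prove the second, we use $(\phi,\psi_i)$ as coordinates on suitable compact sets. It suffices to prove the inequality on each member of a countable family of Borel sets covering $\mu$-almost all of $X$.

**Step 1: coordinates.** Put $\nu_i=\mu_{\phi,\psi_i}$. As above, $\nu_i\le\frac4\pi\mathcal H^2$. So $\mu$ and all $\nu_i$ are Radon measures.

Suppose $\nu_i(A)=0$ for every $i$. By (2.3) and (2.2), for almost every $s$ all the sets $T_j\cap\gamma_j^{-1}(A)$ are null. By (2.3) again, $\mu(A)=0$.

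The Lebesgue decomposition gives Borel sets $Z_i$ such that $\nu_i(Z_i)=0$ and $\mu\ll\nu_i$ on $X\setminus Z_i$. By the preceding paragraph, $\mu(\bigcap_iZ_i)=0$. We may therefore fix $i$ and work on $Y=C^\phi\setminus Z_i$. Write $\psi=\psi_i$ and $\Psi=(\phi,\psi)$.

On $Y$ the measure $m_\Psi$ equals $\nu_i$ and is locally finite. Hence $Y\cap\Psi^{-1}(z)$ is countable for all $z$ outside a Borel null set, and the preimage of that null set is $\nu_i$-null. By the Lusin–Novikov theorem [Ke, Theorem 18.10], the rest of $Y$ is a countable union of Borel sets on which $\Psi$ is injective. By inner regularity, it suffices to work on a compact set $A\subset Y$ on which $\Psi$ is injective.

Put
$$P=\Psi(A),\qquad \iota=(\Psi|_A)^{-1},\qquad F=f\circ\iota.$$
The maps $\iota$ and $F$ are continuous on the compact set $P$. Extend $F$ continuously to $\mathbb R^2$, and denote the coordinates there by $(s,t)$. The map $\iota$ sends Lebesgue null sets to $\nu_i$-null sets, and hence to $\mu$-null sets.

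**Step 2: further families of level curves.** For $q\in\mathbb Q$ put $\xi_q=\psi-q\phi$. We claim that
$$\iota(z)\in C^{\xi_q}\quad\text{for a.e. }z\in P. \tag{3.1}$$

Fix a regular level $s$ of $\phi$, with curves $\gamma_j$ as in Lemma 6. The Lipschitz function $\psi\circ\gamma_j$ maps the set where its derivative vanishes or fails to exist onto a null set. So for almost every $t$ with $(s,t)\in P$, the point $x=\iota(s,t)$ equals $\gamma_j(\tau)$ for some $j$ and some interior parameter $\tau$ with $(\psi\circ\gamma_j)'(\tau)\ne0$.

Since $\phi\circ\gamma_j$ is constant, also $(\xi_q\circ\gamma_j)'(\tau)\neq0$. For small $\delta>0$, the connected set $\gamma_j([\tau-\delta,\tau+\delta])$ lies in a closed topological disc. On this set, $\xi_q-\xi_q(x)$ takes both signs and vanishes only at $x$. Lemma 5 gives $x\in C^{\xi_q}$. Since $\iota^{-1}(C^{\xi_q})$ is Borel, Fubini's theorem proves (3.1).

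**Step 3: directional derivatives.** Consider one of the following families of parallel lines, indexed by $c\in\mathbb R$:

- $z_c(r)=(c,r)$, in which case we put $(\xi,w)=(\phi,\psi)$;
- $z_c(r)=(r,c+qr)$ with $q\in\mathbb Q$ fixed, in which case we put $(\xi,w)=(\xi_q,\phi)$.

Let $S_c=\{r:z_c(r)\in P\}$, and put $x(r)=\iota(z_c(r))$ for $r\in S_c$. In both cases $w$ is $1$-Lipschitz and
$$\xi(x(r))=c,\qquad w(x(r))=r.$$
We claim that, for almost every $c$, the map $F\circ z_c$ is approximately differentiable at almost every $r\in S_c$, with
$$|\operatorname{ap}(F\circ z_c)'(r)|\ge\sigma(x(r)). \tag{3.2}$$

For almost every $c$, the level $c$ is regular for $\xi$, and $x(r)\in C^\xi_c$ for almost every $r\in S_c$. Here we use $A\subset C^\phi$ in the first case and (3.1) in the second. By Lemma 6, it suffices to prove the claim almost everywhere on the compact set
$$S=\{r\in S_c:\ x(r)\text{ lies on }\beta\},$$
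where $\beta$ is a fixed good curve.

For $r\in S$ let $\tau(r)=\min\beta^{-1}(x(r))$. This function is lower semicontinuous. The function $W=w\circ\beta$ is $1$-Lipschitz and satisfies $W(\tau(r))=r$. It maps both null sets and the set $\{W'=0\}$ to null sets. Together with (2.1), this shows that for almost every $r\in S$ both $W$ and $f\circ\beta$ are differentiable at $\tau(r)$, with
$$0<|W'(\tau(r))|\le1,\qquad|(f\circ\beta)'(\tau(r))|\ge\sigma(x(r)).$$
Almost every $r\in S$ is also a density point of $S$ at which $\tau$ is approximately continuous. For such $r$ and for $r'\in S\setminus\{r\}$,
$$\frac{F(z_c(r'))-F(z_c(r))}{r'-r}=\frac{f(\beta(\tau(r')))-f(\beta(\tau(r)))}{W(\tau(r'))-W(\tau(r))}.$$
As $r'\to r$, the right side has approximate limit $(f\circ\beta)'(\tau(r))/W'(\tau(r))$. This proves (3.2).

**Step 4: the Jacobian.** By Step 3 for vertical and horizontal lines, and by (F5), almost all of $P$ is covered by countably many compact sets $P'\subset P$ on which $F$ agrees with a $C^1$ map $\tilde F$. Fix such a pair $P',\tilde F$.

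At linear density points of $P'$, the approximate derivative in (3.2) equals the corresponding directional derivative of $\tilde F$. By Fubini's theorem, at almost every point of $P'$,
$$|\partial_s\tilde F+q\,\partial_t\tilde F|\ge\sigma\circ\iota\qquad\text{for all }q\in\mathbb Q.$$
The area of a parallelogram is base times height. Hence, almost everywhere on $P'$,
$$|\det D\tilde F|=|\partial_t\tilde F|\,\inf_{q\in\mathbb Q}|\partial_s\tilde F+q\,\partial_t\tilde F|\ \ge\ (\sigma\circ\iota)\,|\partial_t\tilde F|. \tag{3.3}$$

On $P'$ we have $f\circ\iota=\tilde F$ and $(\phi,\langle f,e\rangle)\circ\iota=(s,\langle\tilde F,e\rangle)$. For Borel $E\subset P'$, the Euclidean area formula therefore gives
$$m_f(\iota(E))=\int_E|\det D\tilde F|\,ds\,dt,\qquad\mu(\iota(E))=\int_E|\langle\partial_t\tilde F,e\rangle|\,ds\,dt.$$
By (3.3), $\sigma\mu\le m_f$ on $\iota(P')$. These sets cover $\mu$-almost all of $A$, so the proof is complete. ∎

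## 4. Openness and discreteness

In this section $f$ is also sense-preserving.

**Lemma 8.** *If $\Omega$ is a domain contained in a closed topological disc $D\subset X$, then $N(y,f,\Omega)\le\deg(y,f,\Omega)$ for almost every $y\notin f(\partial\Omega)$.*

*Proof.* For each $i$ choose a countable dense set $\Sigma_i\subset\mathbb R$ of regular levels of $\psi_i$. By Lemma 6, the set
$$Z=\bigcup_i\bigcup_{s\in \Sigma_i}f(C^{\psi_i}_s)$$
is a countable union of rectifiable curves, so it is null.

Let $y\notin Z\cup f(\partial\Omega)$. The compact set $f^{-1}(y)\cap\Omega$ is totally disconnected. Otherwise some $\psi_i$ would be non-constant on one of its components, and Lemma 5 would give $y\in Z$.

If this set is empty, the degree is zero. If it has at least $n\ge1$ points, it can be covered by a finite family of at least $n$ disjoint subdomains of $\Omega$, each of which meets it. Their boundaries miss $f^{-1}(y)$, so each has degree at least $1$ at $y$. Additivity of the degree gives $\deg(y,f,\Omega)\ge n$. ∎

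Theorem 1 will follow from a quantitative statement.

**Theorem 9.** *Let $f$ be continuous, non-constant and sense-preserving, with a distortion pair $(\rho,K)$. Suppose $f$ is not both open and discrete. Then there are $x_0\in X$ and $R_0>0$ such that every ball $B=B(x_0,R)$ with $0<R<R_0$ is relatively compact and has the following property. If $0<\varepsilon_j\to0$ and $E_j\subset B$ are Borel sets with $\int_{E_j}\rho\le\varepsilon_j$, then*
$$\liminf_{j\to\infty}\frac{1}{\log\log(1/\varepsilon_j)}\int_{B\setminus E_j}K\ \ge\ \frac{\pi R^2}{64}.$$

*Proof.* A continuous sense-preserving map with totally disconnected fibres is open and discrete ([TY]; [Ri, Lemma VI.5.6]). So some fibre has a component $T$ with more than one point. After a translation, this fibre is $f^{-1}(0)$.

The set $T$ is closed and $T\ne X$, so it has a boundary point $x_0\in T$. Since $X$ is locally connected, $f$ does not vanish identically on any neighbourhood of $x_0$.

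Regard $X$ topologically as a planar domain. Choose a closed round disc $D\subset X$ centred at $x_0$ such that $|f|\le1/2$ on $D$ and $T\not\subset D$. Choose $R_0$ such that the metric ball $\overline B(x_0,R_0)$ lies in the interior of $D$. Fix $0<R<R_0$, and put $B=B(x_0,R)$ and $\phi=d(\cdot,x_0)$.

**Step 1: Jordan curves and a cut-off function.** For $0<s<R_0$, let $U_s$ be the component of $B(x_0,s)$ containing $x_0$. The compact set $\partial U_s\subset\phi^{-1}(s)$ separates $x_0$ from $\infty$.

Let $s$ be regular. By (F2) and (F3), $\partial U_s$ contains a Jordan curve $\Gamma_s$ separating $x_0$ from $\infty$. Its interior $\Omega_s$ satisfies $U_s\subset\Omega_s\subset D$. Moreover $\Gamma_s\subset C^\phi_s$, and the positively oriented arclength parametrization $\gamma_s$ of $\Gamma_s$ is a good curve.

Define the lower semicontinuous function
$$\eta(x)=\int_0^R\mathbf 1_{U_s}(x)\,ds.$$
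Since $\overline{U_s}\subset U_{s'}$ for $s<s'$, we have
$$0\le\eta\le R\,\mathbf 1_B,\qquad\eta=R-s\ \text{ on }\partial U_s\quad(s<R),\qquad\eta^2=\int_0^R2(R-s)\mathbf 1_{U_s}\,ds. \tag{4.1}$$

**Step 2: the test function.** For $0<\varepsilon<1/4$, define on a neighbourhood of $\{|y|\le1/2\}$
$$L(y)=\log\frac1{|y|^2+\varepsilon^2},\qquad v=\log L,\qquad g=|\nabla v|.$$
On $\{|y|\le 1/2\}$ we have $L\ge1$ and $\Delta L=-4\varepsilon^2(|y|^2+\varepsilon^2)^{-2}\le0$. Hence
$$-\Delta v=-\frac{\Delta L}L+\frac{|\nabla L|^2}{L^2}\ge g^2,\qquad g\le\frac{2|y|}{|y|^2+\varepsilon^2}\le\frac1\varepsilon. \tag{4.2}$$

Write $f=(f_1,f_2)$ and put $\mu=\mu_{\phi,f_1}+\mu_{\phi,f_2}$. Proposition 7 gives
$$\mu\le\frac8\pi\rho\,\mathcal H^2,\qquad\sigma\mu\le2m_f. \tag{4.3}$$
Set
$$M=\int_B\eta\,(g\circ f)\,d\mu,\qquad\Lambda(s)=\int_{f\circ\gamma_s}g\,d\ell.$$
By (4.1)–(4.3), $M$ is finite.

We have $|(f\circ\gamma_s)'|\le|(f_1\circ\gamma_s)'|+|(f_2\circ\gamma_s)'|$, and $\gamma_s$ is injective apart from its endpoints. So for regular $s<R$, the one-dimensional area formula and (4.1) give
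$$(R-s)\Lambda(s)\le\sum_{i=1}^2\int_{\mathbb R}\ \sum_{x\in C^\phi_s,\ f_i(x)=t}\eta(x)\,g(f(x))\,dt.$$
Integrating in $s$ and using the definition of $\mu$, we obtain
$$\int^*_{(0,R)}(R-s)\Lambda(s)\,ds\le M. \tag{4.4}$$

**Step 3: an upper bound for $M$.** For regular $s$, the curve $f\circ\gamma_s$ is rectifiable, so its image is null. Its winding number is $\deg(\cdot,f,\Omega_s)$. By Lemma 8, (4.2) and (F6),
$$
\begin{aligned}
\int_{U_s}(g\circ f)^2\,dm_f&\le\int_{|y|\le1/2}(-\Delta v)(y)\,\deg(y,f,\Omega_s)\,dy\\
&=\int_{f\circ\gamma_s}(\partial_2v\,dy_1-\partial_1v\,dy_2)\ \le\ \Lambda(s).
\end{aligned}
$$
Multiply by $2(R-s)$ and integrate over $(0,R)$. By (4.1) and (4.4),
$$\int_B\eta^2(g\circ f)^2\,dm_f\le2M. \tag{4.5}$$

Let $E\subset B$ be Borel with $\int_E\rho\le\varepsilon$, and put $I=\int_{B\setminus E}K$. We may assume $I<\infty$. By (4.2) and (4.3),
$$\int_E\eta\,(g\circ f)\,d\mu\le\frac R\varepsilon\cdot\frac8\pi\int_E\rho\le\frac{8R}\pi.$$
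By (4.3), $\sigma>0$ holds $\mu$-almost everywhere, and $\int_{B\setminus E}\sigma^{-1}d\mu\le\frac8\pi I$. The Cauchy–Schwarz inequality, (4.3) and (4.5) now give
$$
\begin{aligned}
\int_{B\setminus E}\eta\,(g\circ f)\,d\mu&\le\Big(\int_B\eta^2(g\circ f)^2\sigma\,d\mu\Big)^{1/2}\Big(\int_{B\setminus E}\frac{d\mu}\sigma\Big)^{1/2}\\
&\le(4M)^{1/2}\Big(\frac{8I}\pi\Big)^{1/2}\le\frac M2+\frac{16I}\pi.
\end{aligned}
$$
Adding the two estimates and absorbing $M/2$, we get
$$M\le\frac{16R}\pi+\frac{32}\pi\int_{B\setminus E}K. \tag{4.6}$$

**Step 4: a lower bound for $M$.** Fix $0<\delta<R$ and put $a=\sup_{U_\delta}|f|$. By the choice of $x_0$ and $D$, we have $0<a\le1/2$.

Let $s\in(\delta,R)$ be regular. The connected set $T$ meets both $\Omega_s$ and its complement, so $f$ vanishes somewhere on $\Gamma_s$. Also $\max_{\Gamma_s}|f|\ge a$. Indeed, a point $y\in f(\Omega_s)$ with $|y|>\max_{\Gamma_s}|f|$ would have degree zero, contrary to sense-preservation.

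Thus $f\circ\gamma_s$ passes through $0$ and through a point of modulus at least $a$. Since $g=|\nabla v|$,
$$\Lambda(s)\ge\log\log\varepsilon^{-2}-\log\log a^{-2}.$$
Combining this with (4.4) and (4.6) gives
$$\frac{(R-\delta)^2}2\big(\log\log\varepsilon^{-2}-\log\log a^{-2}\big)\le\frac{16R}\pi+\frac{32}\pi\int_{B\setminus E}K.$$
Apply this with $(\varepsilon,E)=(\varepsilon_j,E_j)$ and divide by $\log\log(1/\varepsilon_j)$. Let $j\to\infty$ and then $\delta\to0$. ∎

**Proof of Theorem 1.** Suppose the conclusion fails, and fix a ball $B$ as in Theorem 9.

In case (b), the choice $E_j=\emptyset$ and $\varepsilon_j=1/j$ gives a contradiction.

In case (a), choose $\lambda_j\to\infty$ such that
$$I_j:=\int_B\min(K,\lambda_j)=o(\log\log\lambda_j),$$
and put $E_j=B\cap\{K>\lambda_j\}$. For large $j$ we have $\mathcal H^2(E_j)\le I_j/\lambda_j\le\lambda_j^{-1/2}$. Put $\theta=(1-1/p)/4>0$. By Hölder's inequality, for large $j$,
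$$\int_{E_j}\rho\le\|\rho\|_{L^p(B)}\,\lambda_j^{-2\theta}\le\lambda_j^{-\theta}=:\varepsilon_j.$$
Now $\log\log(1/\varepsilon_j)=\log\log\lambda_j+\log\theta$, while $\int_{B\setminus E_j}K\le I_j$. This contradicts Theorem 9. ∎

## 5. Exactness

**Proof of Theorem 2.** Extend $k$ by $1$ on $[1,\infty)$. The function $t\mapsto\int_1^2k(ut)\,du$ is continuous, non-increasing, and lies between $k(2t)$ and $k(t)$. It inherits the hypotheses on $k$. So we may assume that $k$ is continuous. Identify $\mathbb R^2$ with $\mathbb C$.

**The common construction.** Both examples have the form
$$f(x,y)=G\big(S(|x|),\,-y\operatorname{sgn}x\big)\quad(x\ne0),\qquad f(0,y)=0,$$
where

- $S\colon(0,a)\to(s_0,\infty)$ is a decreasing $C^1$ diffeomorphism with $|S'|\ge1$;
- $G\colon(s_0,\infty)\times(-1,1)\to\mathbb C\setminus\{0\}$ is smooth, satisfies $0<|DG|^2\le6J_G$, and tends to $0$ uniformly as its first variable tends to $\infty$.

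Such a map $f$ is continuous. For $x\ne0$, the differential of the inner map has norm and determinant both equal to $|S'(|x|)|$. Hence
$$J_f>0,\qquad|Df|\le|S'|\,|DG|,\qquad|Df|^2\le6|S'|\,J_f\qquad(x\ne0). \tag{5.1}$$
The fibre $f^{-1}(0)$ is the segment $\{0\}\times(-1,1)$, so $f$ is not discrete.

The map is sense-preserving. For non-zero values, this follows from $J_f>0$ off the segment. For the value $0$ there is nothing to check: if a relatively compact domain meets the segment, then so does its boundary.

**The $W^{1,1}$ example.** Take $a=1$, $S(x)=\int_x^1k$ and $G(s,y)=e^{-s-iy}$. Since $|S'|=k$, (5.1) gives the distortion bound. The function $|Df|=|S'|e^{-S}$ is integrable. As $f$ is continuous across the segment, $f\in W^{1,1}$. The image lies in $\{\operatorname{Re}z\ge0\}$ and contains $0$, so $f$ is not open.

**The Lipschitz example.** Assume (1.2). For $s\ge1$ put
$$w(s)=\exp\big(s\sin^2(\log s)\big),\qquad P(s)=\int_1^sw,\qquad G(s,y)=\exp\big(-P(s)-iw(s)y\big).$$
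Then $1\le w\le e^s$ and $|w'|\le2w$. Also $w(e^{n\pi})=1$ for every integer $n\geq 0$.

For large $s$, the interval $[e^{-\pi}(s-1),s-1]$ contains a point $t$ with $\sin^2(\log t)=1$, and then $w\ge e^{t-2}$ on $[t,t+1]$. Since $e^{-\pi}>1/30$, it follows that $P(s)\ge e^{s/30}$ for large $s$.

The map $(s,y)\mapsto(P(s),w(s)y)$ has Jacobian $w^2$, and for $|y|<1$ its differential has squared norm at most $6w^2$. Therefore, for large $s$,
$$0<|DG|^2\le6J_G,\qquad|DG|\le3\exp\big(s-e^{s/30}\big). \tag{5.2}$$

We next choose $S$. We have $\int_0^1\min(k,1/t)\le1+\int_t^1k$. So by (1.2) there is $A\ge1$ such that
$$A\int_t^1k\ge60\log\log(1/t)\quad\text{for all small }t.$$
Define $\xi(s)\in(0,1)$ by $s=A\int_{\xi(s)}^1k$, and put
$$\zeta(s)=\exp(-e^{s/60}),\qquad\chi=\frac{\xi+\zeta}2.$$
Then $-\xi'=1/(Ak(\xi))\le1$. For large $s$ we have $\zeta\le\xi$ by the choice of $A$, and also $2\zeta\le-\zeta'\le1$. Thus, for large $s$, we have $\chi\le\xi$ and
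$$-\chi'\le1,\qquad-\chi'\ge\zeta,\qquad-\chi'\ge\frac1{2Ak(\xi)}\ge\frac1{2Ak(\chi)}.$$
Fix $s_0$ so large that these bounds and (5.2) hold for $s\ge s_0$. Put $a=\chi(s_0)$, and let $S$ be the inverse of $\chi|_{(s_0,\infty)}$. Then
$$1\le|S'(x)|\le\min\big\{2Ak(x),\ \exp(e^{S(x)/60})\big\}.$$

By (5.1), $|Df|^2\le12A\,k(|x|)J_f$. With $s=S(|x|)$, we also have
$$|Df(x,y)|\le3\exp\big(s+e^{s/60}-e^{s/30}\big).$$
The right side is bounded and tends to $0$ as $x\to0$. Hence $f$ is Lipschitz and of class $C^1$.

Finally, let $r_n=\exp(-P(e^{n\pi}))$, so that $r_n\to0$. If $|f(x,y)|=r_n$, then $S(|x|)=e^{n\pi}$, because $P$ is strictly increasing. In that case $f(x,y)=r_ne^{\pm iy}$ with $|y|<1$. So the image contains $0$ but omits every point $-r_n$, and $f$ is not open. ∎

**Proof of Corollary 3.** Let
$$k_0(t)=\frac1{t\log(e/t)}\quad(0<t<1),\qquad I_0(\lambda)=\int_0^1\min(k_0,\lambda)\,dt.$$
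The function $k_0$ is decreasing, $1\le k_0(t)\le1/t$, and $\int_t^1k_0=\log\log(e/t)$. Hence
$$\log\log(e\lambda)\le I_0(\lambda)\le1+\log\log(e\lambda)\qquad(\lambda\ge1). \tag{5.3}$$
The substitution $u=k_0(t)$ satisfies $|du/dt|=u^2\log(1/t)$, and $\log(1/t)\sim\log u$ as $t\to0$. So (ii) is equivalent to $\int_0^1\Phi(k_0)\,dt=\infty$.

Suppose (ii) fails. By (5.3), Theorem 2 gives a Lipschitz map that is neither open nor discrete and has a distortion pair with $K=Ck_0(|x|)$ almost everywhere. By concavity $\Phi(Ck_0)\le C\Phi(k_0)$, so $\Phi(K)$ is integrable. Thus (i) fails.

Suppose (ii) holds and $\Phi(K)\in L^1_{\rm loc}$. By Theorem 1(a), it suffices to verify (LL). If (LL) fails on a compact set $Q$, then $\mathcal H^2(Q)>0$. By (5.3) and $K\ge1$, there is then $c>0$ such that
$$\int_Q\min(K,\lambda)\ge c\,I_0(\lambda)\qquad\text{for all }\lambda\in(0,\infty].$$
Let $\omega$ be the positive measure on $(0,\infty]$ with $\omega((u,\infty])=\Phi'_+(u)$. Then $\Phi(u)=\int\min(u,\lambda)\,d\omega(\lambda)$. Integrating the last inequality against $\omega$ gives
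$$\int_Q\Phi(K)\ge c\int_0^1\Phi(k_0)\,dt=\infty,$$
a contradiction. ∎

## 6. The inverse map

**Proof of Theorem 4.** By invariance of domain, $f$ is a homeomorphism onto a domain $V\subset\mathbb R^2$. Moreover $m_f(A)=|f(A)|$ for Borel $A$. Fix a $1$-Lipschitz function $\phi$ and a unit vector $e$, and put $\mu=\mu_{\phi,\langle f,e\rangle}$.

By Proposition 7, $\sigma>0$ holds $\mu$-almost everywhere, and $f_*(\sigma\mu)$ is bounded by Lebesgue measure. Hence $f_*\mu$ has a Borel density $b=b_{\phi,e}$, and $b\cdot(\sigma\circ f^{-1})\le1$ almost everywhere. Using Proposition 7 again,
$$\int_{f(A)}b\,dy=\mu(A)\le\frac4\pi\int_A\rho,\qquad\int_{f(A)}b^2\,dy=\int_Ab\circ f\,d\mu\le\int_A\frac{d\mu}\sigma\le\frac4\pi\int_AK. \tag{6.1}$$

Put $u=\phi\circ f^{-1}$, and use coordinates $y=\tau e^\perp+te$. Let $\mathcal R=[\tau_1,\tau_2]\times[t_1,t_2]\subset V$. Apply Lemma 5 in the disc $f^{-1}(\mathcal R)$. It shows that, for each $t\in[t_1,t_2]$, the arc $f^{-1}([\tau_1,\tau_2]\times\{t\})$ meets $C^\phi_s$ for every $s$ strictly between $u(\tau_1,t)$ and $u(\tau_2,t)$. By the definition of $\mu$,
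$$\int_{t_1}^{t_2}|u(\tau_2,t)-u(\tau_1,t)|\,dt\le\mu(f^{-1}(\mathcal R))=\int_{\mathcal R}b\,dy.$$

Apply Lebesgue's differentiation theorem in $t$ for rational $\tau_1,\tau_2$, and then use the continuity of $u$. It follows that $u$ is locally absolutely continuous on almost every line parallel to $e^\perp$, with $|\partial_{e^\perp}u|\le b_{\phi,e}$ almost everywhere. Since $e$ is arbitrary, $u\in W^{1,1}_{\rm loc}(V)$.

Take a dense sequence $(e_l)$ in the unit circle and put
$$g=\sup_{i,l}b_{\psi_i,e_l}.$$
The bounds (6.1) hold for all Borel sets $A$. They therefore pass to finite maxima of the functions $b_{\psi_i,e_l}$, by partitioning $A$. They pass to $g$ by monotone convergence. This proves (1.3).

Each function $u_i=\psi_i\circ f^{-1}$ is continuous and satisfies $|\nabla u_i|\le g$ almost everywhere. By Fuglede's theorem, for $1$-almost every curve $\gamma$ in $V$, with endpoints $y$ and $y'$,
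$$d\big(f^{-1}(y),f^{-1}(y')\big)=\sup_i|u_i(y)-u_i(y')|\le\int_\gamma g\,d\ell.$$
Thus $g$ is a locally integrable $1$-weak upper gradient of $f^{-1}$.

If $K\in L^1_{\rm loc}$, then $g\in L^2_{\rm loc}(V)$ and each $u_i$ belongs to $W^{1,2}_{\rm loc}(V)$. The same inequality then holds for $2$-almost every curve, so $f^{-1}\in N^{1,2}_{\rm loc}(V,X)$. ∎
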